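\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}[1]{\textbf{#1}}

\title[Matching coin-flips by a second moment]{Matching Coin-Flips on $\Z^d$ by a Second Moment Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fair coin is tossed at every site of $\Z^d$, and heads are to be paired with tails by a deterministic rule that commutes with translations. Soo constructed such a rule for which the origin is matched farther than $r$ with probability $O((\log r)^4r^{-2d/(d+4)})$, and Tim\'ar improved this to $O(r^{-d/2})$. We give a short, self-contained proof of the stronger bound in every dimension. We group the sites into clumps using only the set of coins that differ from both of their horizontal neighbours. Given this set, the coins still have summable correlations, and the Cauchy--Schwarz inequality finishes the proof.
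\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma=(\gamma(x))_{x\in\Z^d}$ be independent fair bits, with law $\P$. A site $x$ is a \df{head} if $\gamma(x)=1$ and a \df{tail} otherwise, and its \df{sign} is $\xi_x:=2\gamma(x)-1$. An object built measurably from $\gamma$ is \df{equivariant} if translating $\gamma$ translates the object in the same way. In particular, a \df{translation-equivariant matching rule} is a measurable map $\Phi:\{0,1\}^{\Z^d}\times\Z^d\to\Z^d$ such that, almost surely, $\Phi(\gamma,\cdot)$ is an involution exchanging heads with tails, and
\[
\Phi\big(\gamma(\cdot-z),\,x+z\big)=\Phi(\gamma,x)+z\qquad\text{for all }x,z\in\Z^d .
\]
Distances are measured in the $\ell^\infty$ norm $\|\cdot\|$, and the quantity of interest is $Z=Z_\Phi:=\|\Phi(\gamma,0)\|$. Our purpose is to give an elementary proof of the following bound.

\begin{theorem}\label{main}
In each dimension $d\ge1$, some translation-equivariant matching rule satisfies
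\[
\P(Z>r)\le 6\,(8/r)^{d/2}\qquad\text{for all }r>0 .
\]
\end{theorem}

The problem of making the tail of $Z$ small was posed by Holroyd and Peres \cite{HP}. A construction of Meshalkin \cite{Me} gives the order $r^{-1/2}$. The first improvement for $d\ge2$ was the main theorem of Soo's paper.

\begin{theorem}[Soo \cite{Soo}]\label{soo}
Let $d\ge1$ and $\beta=2/(1+\frac4d)$. Some translation-equivariant matching rule satisfies $\P(Z>r)\le c\,(\log r)^4r^{-\beta}$ for all $r\ge2$, with $c=c(d)<\infty$.
\end{theorem}

Since $\beta=2d/(d+4)<d/2$, Theorem \ref{main} implies Theorem \ref{soo}, with $c=6\cdot8^{d/2}(\log2)^{-4}$. (In \cite{Soo} the range is written as $r>0$. A neighbourhood of $r=1$, where the logarithm vanishes, must be left out. The remaining values of $r<2$ are covered by enlarging $c$.)

The exponent in Theorem \ref{main} is due to Tim\'ar \cite{Ti09}, who also obtained tails of order $\exp(-cr^{d-2-\varepsilon})$ for $d\ge3$. For $d=1,2$ the exponent cannot be increased, since every rule has $\E Z^{d/2}=\infty$ \cite{HP}. For two Poisson processes in dimension $d\ge3$, Tim\'ar \cite{Ti23} later derived the optimal tail $\exp(-cr^d)$ from two substantial results, the allocation of \cite{MT} and the measurable matching theorem of \cite{BKS}. Thus what is new here is the proof, which uses none of these results.

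\subsection*{Outline of the Proof}
As in \cite{Soo,Ti09}, we take coarser and coarser partitions of $\Z^d$ into finite clumps, and match as much as possible inside each clump. If additional randomness is allowed, then randomly shifted dyadic cubes will do, and they give the order $r^{-d/2}$ because they are independent of the coins \cite{HPPS}. The difficulty is that our clumps must be computed from the coins themselves. Soo uses cubes placed far from the patterns that generate them, and then has to control clumps that are cut too thin. Tim\'ar builds, in six steps, clumps that are with high probability nearly cubes and carry independent coins.

We need neither independence nor any control of shape. All our clumps are functions of one random set, the set of isolated sites. Many ways of turning over half a row of coins leave this set unchanged, so it carries almost no information on whether two distant coins agree. This gives a second moment bound for \emph{any} equivariant clumps of bounded diameter built from it. It then suffices to make the clumps few in number, and a greedy construction does so.

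Several ingredients are borrowed. Clumpings come from \cite{HPtrees}, and were built from separated sets in \cite{Ti04}. Counting unmatched sites by mass transport is from \cite{Soo,HPPS}. Lemma \ref{nets} is the standard marker lemma (see \cite{Kr,KST}), and linking each net to the next is the usual way to make dyadic cubes in a metric space \cite{Ch}. Fixing a set of markers and exploiting the randomness that remains is in the spirit of Keane and Smorodinsky \cite{KS}. The step that appears to be new is Lemma \ref{corr}, together with its use in place of the geometric estimates.

\subsection*{Outline of Paper}
Section \ref{s:clumps} lists the properties we require of the clumps and defines the matching. Section \ref{s:build} constructs the clumps. Section \ref{s:mass} contains a mass transport computation, from which Theorem \ref{main} is deduced in Section \ref{s:proof}.

\section{Clumps}\label{s:clumps}

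Our partitions will consist of the fibres of the following maps. We write $\E(X;H)$ for $\E(X\mathbf 1_H)$.

\begin{proposition}\label{clumps}
There are equivariant maps $\pi_k:\Z^d\to\Z^d$, $k\ge1$, defined for almost every $\gamma$, such that for all $k\ge1$:
\begin{enumerate}
\item[(i)] $\pi_k(x)=\pi_k(y)$ implies $\pi_{k+1}(x)=\pi_{k+1}(y)$;
\item[(ii)] $\|\pi_k(x)-x\|<2^{k+1}$ for every site $x$;
\item[(iii)] $\P\big(0\in\pi_k(\Z^d)\big)\le2^{-kd}$;
\item[(iv)] $\sum_{y\in\Z^d}\E\big(\xi_0\xi_y\,;\,\pi_k(y)=\pi_k(0)\big)\le31$.
\end{enumerate}
\end{proposition}

We prove this in Section \ref{s:build}. A \df{$k$-clump} is a non-empty fibre of $\pi_k$. By (ii), its diameter is less than $2^{k+2}$.

\subsection*{The Matching}
At stage $k=1,2,\dots$, do the following in each $k$-clump. List the unmatched heads in lexicographic order, and likewise the unmatched tails. Match the first head to the first tail, the second to the second, and so on, until one list runs out. Translations preserve the lexicographic order, so the union of all stages is an equivariant partial matching. Set $Z=\infty$ if the origin is never matched.

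Following \cite{Soo}, call a site \df{$k$-bad} if it is still unmatched after stage $k$. By (i), every pair formed by then lies inside one $k$-clump. Hence
\begin{equation}\label{far}
\{Z>2^{k+2}\}\subset\{0\text{ is $k$-bad}\}.
\end{equation}
Moreover, the signs of a matched pair cancel, and the $k$-bad sites of a $k$-clump $L$ all have the same sign. Therefore
\begin{equation}\label{surplus}
\#\{x\in L:x\text{ is $k$-bad}\}=\Big|\sum_{x\in L}\xi_x\Big| .
\end{equation}

\section{Isolated Sites, Nets and Hinges}\label{s:build}

\subsection{Basic Set-Up}
Let $e_1=(1,0,\dots,0)$. A \df{row} is a set of the form $x+\Z e_1$. A site is \df{isolated} if its coin differs from those of both its neighbours in its row. Let
\[
I:=\{x\in\Z^d:\ \xi_{x-e_1}=\xi_{x+e_1}=-\xi_x\}
\]
be the set of isolated sites. A set of sites is \df{$s$-separated} if its distinct points are at distance at least $s$. It is an \df{$s$-net} if, in addition, every site is at distance less than $s$ from it.

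\begin{lemma}[Nets]\label{nets}
For each integer $s\ge1$ there is a set $N_s$, given by an equivariant function of $I$, which is almost surely an $s$-net.
\end{lemma}

\begin{proof}
For $z\ne0$, the events $\{3jz\in I\}$, $j\ge1$, have probability $\frac14$ and depend on disjoint triples of coins. Almost surely some of them occur and some do not. So almost surely $I$ has no non-zero period; that is, the sets $I-x$, $x\in\Z^d$, are all different.

A pattern is a pair of finite sets $A\subset B\subset\Z^d$, and it occurs at $x$ if $(I-x)\cap B=A$. Fix an enumeration of the patterns. Let $Y_n$ be the set of sites $x$ such that the $n$th pattern occurs at $x$, but at no $y$ with $0<\|y-x\|<s$. Each $Y_n$ is $s$-separated. Each site $x$ lies in some $Y_n$, since a large enough $B$ distinguishes $I-x$ from the finitely many sets $I-y$ in question.

Build $N_s$ from the empty set by adding, at step $n=1,2,\dots$, all sites of $Y_n$ that are at distance at least $s$ from every site added at an earlier step. The result is $s$-separated. A site of $Y_n$ is refused only if it is already at distance less than $s$ from the set, so $N_s$ is an $s$-net.
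\end{proof}

Now put $\pi_0(x):=x$, and for $k\ge1$ let
\begin{equation}\label{defpi}
\pi_k(x):=\min\big\{v\in N_{2^k}:\ \|v-\pi_{k-1}(x)\|<2^k\big\},
\end{equation}
where the minimum is lexicographic. These maps are equivariant functions of $I$.

\subsection{Estimates}
The next lemma is the reason for working with $I$ instead of $\gamma$.

\begin{lemma}[Correlation bound]\label{corr}
For every event $H$ in the $\sigma$-field generated by $I$,
\[
\big|\E(\xi_0\xi_y\,;H)\big|\le
\begin{cases}
0&\text{if }y\notin\Z e_1,\\
(3/4)^{\lfloor|n|/4\rfloor}&\text{if }y=ne_1,\ n\in\Z .
\end{cases}
\]
\end{lemma}

\begin{proof}
Turning over the coins in a fixed set of sites, finite or infinite, preserves $\P$. If $y\notin\Z e_1$, turn over the whole row of $y$. This preserves $I$, hence $H$, and changes the sign of $\xi_0\xi_y$. So the expectation is zero.

Let $y=ne_1$. Translates of $H$ are also determined by $I$, so we may assume that $n\ge0$. Identify $\Z e_1$ with $\Z$, let $m=\lfloor n/4\rfloor$, and consider the blocks $\{4i,\dots,4i+3\}$ for $0\le i<m$. Call block $i$ a \df{hinge} if
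\[
\xi_{4i}=\xi_{4i+1}\quad\text{and}\quad\xi_{4i+2}=\xi_{4i+3}.
\]
Let $F_i$ be the event that block $i$ is the first hinge.

Fix $i$, and turn over all coins of this row at positions $4i+2$ and beyond. For example, with the hinge in bold,
\[
\dots01\,\mathbf{00}\,|\,\mathbf{11}\,010\dots
\quad\longleftrightarrow\quad
\dots01\,\mathbf{00}\,|\,\mathbf{00}\,101\dots
\]
The only two neighbours in a row whose agreement or disagreement changes are $4i+1$ and $4i+2$. Hence $F_i$ is preserved. On $F_i$, neither of these two sites is isolated, before or after the change, because each agrees with its other neighbour. So on $F_i$ the set $I$ is unchanged, and thus $H\cap F_i$ is preserved. But $\xi_0\xi_n$ changes sign, as $0<4i+2\le n$. It follows that $\E(\xi_0\xi_n\,;H\cap F_i)=0$.

Summing over $i$, we see that $|\E(\xi_0\xi_n\,;H)|$ is at most the probability that there is no hinge. The $m$ blocks are hinges independently with probability $\frac14$ each, so this probability is $(3/4)^m$.
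\end{proof}

\begin{proof}[Proof of Proposition \ref{clumps}]
Take the maps \eqref{defpi}. Property (i) holds by construction, and (ii) holds because $2+4+\dots+2^k<2^{k+1}$. The cube $\{1,\dots,2^k\}^d$ contains at most one point of $N_{2^k}$, so $2^{kd}\,\P(0\in N_{2^k})\le1$ by translation invariance. This gives (iii). Finally, the event $\{\pi_k(y)=\pi_k(0)\}$ is determined by $I$. By Lemma \ref{corr}, the sum in (iv) is at most $\sum_{n\in\Z}(3/4)^{\lfloor|n|/4\rfloor}=31$.
\end{proof}

\section{Mass Transport}\label{s:mass}

Let $\zeta_k:=\sum_{x:\,\pi_k(x)=0}\xi_x$ be the total sign that $\pi_k$ sends to the origin.

\begin{lemma}\label{mass}
For each $k\ge1$, we have $\E|\zeta_k|=\P(0\text{ is $k$-bad})$ and $\E\zeta_k^2\le31$.
\end{lemma}

\begin{proof}
Let $(f(x))_{x\in\Z^d}$ be a bounded equivariant family of real random variables. Translating the term indexed by $x$ by $-x$ gives
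\[
\E\sum_{x:\,\pi_k(x)=0}f(x)
=\sum_{x}\E\big(f(x);\pi_k(x)=0\big)
=\sum_{x}\E\big(f(0);\pi_k(0)=-x\big)
=\E f(0),
\]
where by (ii) each sum has finitely many non-zero terms. For the first claim, let $f(x)$ be the indicator that $x$ is $k$-bad, and use \eqref{surplus}. For the second, let
\[
f(x)=\xi_x\sum_{y:\,\pi_k(y)=\pi_k(x)}\xi_y ,
\]
which is bounded by (ii). Then $\sum_{x:\,\pi_k(x)=0}f(x)=\zeta_k^2$, while $\E f(0)$ is the sum in (iv).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The variable $\zeta_k$ vanishes unless $0\in\pi_k(\Z^d)$. So \eqref{far}, Lemma \ref{mass}, the Cauchy--Schwarz inequality and (iii) give
\[
\P(Z>2^{k+2})\le\E|\zeta_k|
\le\big(\E\zeta_k^2\big)^{1/2}\,\P\big(0\in\pi_k(\Z^d)\big)^{1/2}
\le6\cdot2^{-kd/2}.
\]
Letting $k\to\infty$ shows that the origin is matched almost surely. By translation invariance so is every site, and the construction of Section \ref{s:clumps} is a translation-equivariant matching rule. (On the exceptional null set, put $\Phi(\gamma,x)=x$.)

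If $r\ge8$, choose $k\ge1$ with $2^{k+2}\le r<2^{k+3}$. Then
\[
\P(Z>r)\le6\cdot2^{-kd/2}\le6\,(8/r)^{d/2}.
\]
If $r<8$, the claimed bound exceeds $1$.
\end{proof}

\section*{Open Problems}

\begin{enumerate}
\item For $d\ge3$, tails much lighter than $r^{-d/2}$ are attainable \cite{Ti09}. Is there a comparably short and self-contained construction whose tail decays faster than every power of $r$?

\item Soo \cite{Soo} also asks about oriented rules, in which each tail is matched to a head that is at least as large in every coordinate. The pairs formed here respect no orientation. Can Lemma \ref{corr} be put to use under this constraint?
\end{enumerate}

\end{document}
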